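# Online Bandwidth Allocation: The Competitive Ratio Lies Between 5/2 and 11/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the online assignment of OVSF codes. Users request and release complete subtrees of a binary tree of height $n$, and allocated subtrees may be moved to make room for new ones. Every allocation and every move costs one unit.

Forišek et al. [5] gave an $O(1)$-competitive algorithm for this problem. To our knowledge, the best bounds obtained since then are a lower bound of $2$ [8] and an upper bound of $6$ [9]. We improve both. We present a deterministic $11/2$-competitive algorithm that needs no extra bandwidth and moves nothing during deletions. We also prove that no deterministic algorithm achieves a ratio below $5/2$ for all $n$.

**Classification:** Online algorithms, amortized analysis

## 1 Introduction and motivation

A base station in a W-CDMA network separates its users by giving them mutually orthogonal codes. In the Orthogonal Variable Spreading Factor (OVSF) scheme, the codes are the vertices of a complete binary tree. A vertex at depth $d$ grants a fraction $2^{-d}$ of the bandwidth, and two codes can be used together only if neither is an ancestor of the other.

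Departures fragment the tree. For example, if the first and third of four leaves are in use, then half of the bandwidth is free, but neither child of the root is available. To admit a user who needs that half, the station must change the code of somebody else. Such changes are expensive, and they have to be chosen without knowledge of future requests.

Erlebach et al. [4] formulated this as an online problem and placed its competitive ratio between $3/2$ and $O(n)$. Forišek et al. [5] proved that the ratio is constant and asked for the remaining gap to be narrowed. Chin, Ting and Zhang [2] obtained the bounds $5/3$ and $10$, and Miyazaki and Okamoto [8] the bounds $2$ and $7$. Zhang, Chin and Ting [9] lowered the upper bound to $6$. Smaller ratios are known when the online algorithm is given additional bandwidth [1].

In this paper we prove the bounds $5/2$ and $11/2$. The verification of the invariants of our algorithm is in the Appendix.

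## 2 Problem definition

We use the terminology of [5]. The leaves of the tree are numbered $0,\dots,2^n-1$. A *place* of *level* $l$ is an interval $[i2^l,(i+1)2^l)$ of leaves. A user is represented by a *pebble* of some level $l$, which has *size* $2^l$. After each request, every pebble must occupy a place of its own level, and the occupied places must be disjoint. The tree is initially empty, and there are two kinds of requests.

- An **insertion** brings a new pebble. As usual, the total size of the pebbles present never exceeds $2^n$.
- A **deletion** removes a specified pebble.

The *cost* of a request is the number of pebbles that receive a new place, including the inserted one. An online algorithm is *$c$-competitive* if its total cost is at most $c$ times the optimal offline cost, plus a constant independent of the sequence.

**Theorem 1.** *There is a deterministic online algorithm that moves no pebble during deletions and serves every sequence of $I$ insertions and $D$ deletions at cost at most*
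$$\tfrac72 I+2D\le\tfrac{11}2 I .$$
*Since every algorithm pays at least $I$, this algorithm is $11/2$-competitive.*

In the measure of [5], this is at most $7/2$ reassignments per request on average, and at most $11/4$ for sequences that end with an empty tree.

**Theorem 2.** *For every $\varepsilon>0$ there is a height $n$ for which no deterministic online algorithm is $(5/2-\varepsilon)$-competitive, even if it may move pebbles during deletions.*

The same model describes a binary buddy memory allocator [7] that may relocate blocks [3], so both theorems apply there too. Charging a move by the size of the moved block leads to a different problem; see [6] for recent work on it.

## 3 The algorithm

The algorithm keeps most pebbles sorted by size, as in [4]. It stores the others inside gaps of the sorted sequence, like the white pebbles of [5]; related devices appear in [2, 9]. It postpones the work caused by deletions, an idea also used in [9].

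The difference lies in the treatment of the gaps. A gap may hold many pebbles, which behave like the bits of a binary counter. Moreover, a gap is never cleared merely because a pebble of its own level has arrived.

We maintain a partition of the leaves into places called *slots*, whose levels are non-decreasing from left to right. The slots of level $l$ form *row* $l$. Each slot is of one of three kinds:

- a *full* slot holds a pebble of its own level;
- an *empty* slot holds nothing;
- a *host* holds one or more smaller pebbles, called its *guests*.

A guest of level $j$ occupies the positions $[2^j,2^{j+1})$, counted from the start of its host. Hence guests of distinct levels never collide. Putting a pebble into an empty slot makes the slot full if their levels agree, and makes it a host otherwise.

Some empty slots are marked *blank* when they are created. They lose the mark when they are used. Initially the whole tree is one blank slot. A situation is *valid* if it satisfies the following invariants.

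- **P1:** No two guests have the same level, and no two hosts have the same level.
- **P2:** Every guest lies in the lowest host whose level exceeds its own.
- **P3:** A blank slot is the only slot of its row, and no guest has its level.

While a request is being processed, some pebbles are temporarily outside the tree. We say that they are in the *hand*. The invariants concern only the pebbles in the tree. We charge one unit each time a pebble is put into a slot, which can only overestimate the cost.

### 3.1 Procedure Insert

At the start of each iteration of the main loop, the hand holds exactly one pebble.

```
Insert:
  take the new pebble into the hand
  while the hand is not empty:
    let A be the pebble in the hand, and l its level
    (R1) if row l has an empty slot:            put A into it
    (R2) else if some guest G has level l:      Carry(A, G)
    (R3) else if some host has level > l:       put A into the lowest such host
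    (R4) else if some empty slot has level > l: put A into it
    (R5) else:                                  Compact(A)
```

New slots are obtained by cutting a larger slot. This is done by the procedure Pair, whose arguments are two pebbles in the hand.

```
Pair(X, Y):                                  [level(X) <= level(Y) = l]
  let S be the leftmost slot of level > l, and s its level
  take the contents of S into the hand
  cut S, from left to right, into slots of levels l, l, l+1, ..., s-1
  put Y into the first new slot and X into the second
  put every guest or pebble in the hand whose level is strictly
      between l and s into the new slot of its level
  mark the remaining new slots blank

Spread:
  while the hand holds at least two pebbles:
    if one of them has an empty slot in its row: put it there
    else: Pair(X, Y), for the smallest pebble X and the second smallest Y

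Carry(A, G):
  let H be the host of G, and take G into the hand
  Pair(A, G)
  if the slot that was cut is H: Spread
  else if H has no guests left:  put the pebble in the hand, if any, into H
```

Call a nonempty hand *$b$-isolated* if

- all its pebbles have level at most $b$, and
- every host either has level at most the smallest level in the hand, or holds only guests of level greater than $b$.

In this case no guest has the same level as a pebble in the hand.

**Lemma 1.** *Let Spread be called in a valid situation in which row $b$ is nonempty. Suppose that the hand is $b$-isolated and that its pebbles have distinct levels less than $b$. Then:*

1. *In every call Pair$(X,Y)$, the slot $S$ exists and is not a host. After the call, all pebbles in the hand are larger than $Y$.*
2. *After every iteration the situation is valid, and the hand is empty or $b$-isolated.*
3. *If a pebble remains in the hand at the end, then every slot of row $b$ that was initially empty is still an empty slot.*

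Rule R5 applies when the free bandwidth has to be collected from lower rows. At that moment no empty slot has level at least $l$, and no host has level above $l$. Let $d_j$ be the number of non-full slots in row $j$ minus the number of guests of level $j$, and put
$$F_j=\sum_{i\ge j}d_i2^i .$$
Let $\kappa_j=1$ if some host of level at least $j$ has a guest of level below $j$, and let $\kappa_j=0$ otherwise.

Let $g$ be the largest $j\le l$ with $F_j-\kappa_j2^j\ge 2^l$. Define
$$\mu_g=0,\qquad \mu_j=(2^l-F_j)/2^j\quad(g<j\le l).$$
Row $j$ will receive $\mu_j$ new empty slots from the row below it.

**Lemma 2.** *The level $g$ exists and is less than $l$. The numbers $\mu_j$ are non-negative integers, and*
$$d_g\ge2\mu_{g+1}+\kappa_g,\qquad \mu_j+d_j=2\mu_{j+1}\quad(g<j<l),\qquad \mu_l+d_l=1 .$$

```
Compact(A):                                  [l = level(A)]
  compute g and mu_g, ..., mu_l
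  take the guests of all hosts of level >= g into the hand
  for j = g, ..., l-1:
    let R be the set of the last 2*mu_{j+1} slots of row j
    put the pebbles lying in R, and the former guest of level j (if any),
        into empty slots of row j outside R
    join the slots of R in pairs, forming non-blank empty slots of level j+1
  put A into the empty slot of row l
  Spread
```

**Theorem 3.** *Called in a valid situation, Insert is well defined and terminates in a valid situation. Every call of Spread with a nonempty hand satisfies the assumptions of Lemma 1. If Compact leaves a pebble in the hand, then the next iteration applies R1 or R4.*

*Sketch of proof.* In Carry, Lemma 1 applies with $b=l$. In Compact, Lemma 2 supplies the required empty slots, and Lemma 1 applies with $b=g$. The level in the hand increases between any two consecutive calls of Carry, which gives termination. Complete proofs of both lemmas and of the theorem are in the Appendix. ∎

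### 3.2 Procedure Delete

Delete removes the specified pebble and moves nothing. If the slot of that pebble now holds nothing, it becomes a non-blank empty slot. No guest, host or blank slot is created, and every remaining guest keeps its host. Hence P1–P3 are preserved.

## 4 Complexity

As in [5], we pay for the work with coins kept in the tree. **Putting a pebble costs two coins.** We show that eleven coins per insertion suffice.

A guest is *lonely* if it is the only guest of its host. A host is *good* if it is the last slot of its row and no lonely guest has its level. Otherwise it is *bad*. The coins are distributed as follows.

- **P4:** A blank slot carries no coins. Every other empty slot and every full slot carries $4$ coins. A host with $r$ guests carries $9r-4$ coins, and one more if it is bad.

The *amortized cost* of a step is twice the number of pebbles put, plus the increase in the number of coins required by P4. In particular, filling an empty slot with a pebble of its level has amortized cost at most $2+4=6$.

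A good host can turn bad in only two ways: a slot is appended to its row, or a lonely guest of its level appears.

**Lemma 3.** *Let Spread start with $k\ge1$ pebbles, under the assumptions of Lemma 1. Its amortized cost is at most $9k-8$ if a pebble remains in the hand, and at most $9k-4$ otherwise.*

*Proof.* A call Pair$(X,Y)$ can turn a host bad only if the host has the level of $X$ or $Y$. By isolation, at most one of the initial hosts can be affected, namely the one at the smallest initial level of the hand. A host created by Pair is last in its row, and no guest has its level. It stays good by Lemma 1(1). Thus bad hosts contribute at most one coin in total. We leave this coin aside.

Every pebble put into an empty slot outside Pair leaves the hand at cost at most $6$. The same holds for every pebble that Pair puts at a level strictly between $l$ and $s$. Putting $X$ and $Y$ and supplying their two slots with coins costs at most $4+4+5=13$. There are now two possibilities.

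- If $S$ was full, it releases $4$ coins and adds a pebble to the hand. So the hand shrinks by one at cost at most $9$.
- If $S$ was empty, the hand shrinks by two at cost at most $13=2\cdot9-5$.

Hence the cost is at most $9$ per unit decrease of the hand. The hand can become empty only in a call of Pair with $S$ empty. The two bounds are therefore $9(k-1)+1$ and $9k-5+1$. ∎

**Lemma 4.** *The amortized cost of Carry is at most $0$ if it leaves a pebble in the hand, and at most $11$ otherwise.*

*Proof.* Let $l$ be the level of $A$ and $G$. Let $S$ be the slot cut by Pair$(A,G)$, and let $s$ be its level. By P2, $H$ is the lowest host above level $l$. No slot has level strictly between $l$ and $s$, so all guests at those levels belong to $H$. Let $q$ be their number. Also, if $S\neq H$, then $S$ is not a host.

Putting $A$ and $G$ costs $4$, their slots need $8$ coins, and removing $G$ from $H$ releases $9$. Each of the $q$ further guests contributes $2+4-9=-3$. Here we continue to use the formula $9r-4$ for $H$ even if $r=0$.

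Apart from the work of Spread, the only host that can turn bad is the highest host $H^-$ below $H$. Indeed, the only existing row that is extended is row $l$, and a new lonely guest can arise only in $H$. The cost counted so far is thus at most $4-3q$.

**Case 1: $S\ne H$, and $H$ keeps a guest.** If $S$ was full, it releases $4$ coins, and the total is at most $0$. If $S$ was empty, the hand is empty and the total is at most $4$.

**Case 2: $S\ne H$, and $H$ loses all its guests.** The hand ends up empty. If $S$ was full, it releases $4$ coins, and its pebble is put into $H$. This raises the coins on $H$ by at most $9$. The total is at most $4-4+2+9=11$.

If $S$ was empty, then $H$ becomes an empty slot, which needs at most $8$ more coins. The total is at most $12-3q$, which suffices for $q\ge1$. For $q=0$, the guest $G$ was lonely. Then $H^-$ does not turn bad: if it has level $l$ it was bad already, and otherwise it is unaffected. So the total is at most $11$.

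**Case 3: $S=H$.** The hand now holds the $k$ guests of $H$ of level below $l$, and the removal of $H$ contributes at most $4-9k$. If $k=0$, the hand is empty and the total is at most $8$. Otherwise we apply Lemma 3. If a pebble remains, the total is at most
$$4+(4-9k)+(9k-8)=0 .$$
If none remains, it is at most $4$. ∎

**Lemma 5.** *The amortized costs of R1, R3 and R4 are at most $6$, $11$ and $8$, respectively. The amortized cost of Delete is at most $0$.*

*Proof.* R1 was treated above. R3 costs at most $2+9$, because the new guest is not lonely.

In R4 we pay $2$ for the pebble, $5$ for the new host, and possibly $1$ for a host of level $l$ that turns bad. If the slot was blank, the new host is good by P3. Otherwise it may be bad, but the slot already carried $4$ coins.

Deleting from a full slot changes no coins. Deleting a lonely guest replaces at least $5$ coins by $4$. Deleting any other guest releases $9$ coins and turns at most one host bad. ∎

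**Lemma 6.** *A call of Compact, together with the subsequent iteration of Insert if there is one, has amortized cost at most $11$.*

*Proof.* We first count the work done before Spread. During it no host of level below $g$ turns bad. Putting $A$ costs $2$. We divide the rest of the cost among the rows and the hosts of level at least $g$.

*Rows.* A non-blank slot carries $4$ coins whether it is full or empty. So every join releases $4$ coins, two for each slot of $R$. These two coins pay for moving the pebble out of that slot. If the slot is empty, they are saved.

A blank slot in row $j$ lacks its $4$ coins. By P3, however, there is then no pebble of level $j$ at all. Either $\mu_{j+1}=0$ and the blank slot is left alone, or at least two empty slots are joined and the savings cover the missing coins.

*Hosts all of whose guests have level at least $g$.* Let $H$ be such a host, with level $j$ and $r$ guests. Note that $j>g$. Turning $H$ into an empty slot and putting its guests costs
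$$4-(9r-4)+2r=8-7r,$$
and one less if $H$ is bad. This is at most $-6$ for $r\ge2$. It is positive only if $H$ is good and $r=1$, and then it equals $1$. We account for this coin as follows.

- Suppose $j<l$ and $\mu_{j+1}\ge1$. Since $H$ is last in its row, it belongs to $R$, and two coins were saved on it. This row contains no blank slot, so those coins are unspent.
- Suppose $j<l$ and $\mu_{j+1}=0$. Lemma 2 gives $d_j\le0$, so some guest has level $j$. Since $H$ is good, this guest is not lonely. By P2 it lies in the next host above $H$, all of whose guests have level at least $j$. That host has cost at most $-6$ and pays the coin. It is charged in this way only by $H$.
- Suppose $j=l$. We add the coin to the total. By P1 this happens at most once.

*A host with $k\ge1$ guests of level below $g$.* By P2 there is at most one such host. Its cost is at most $8-9k$, since each of its other guests contributes $-7$.

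If there is no host of the last kind, the hand is empty and the total is at most $2+1=3$. Otherwise the total before Spread is at most $11-9k$. By Lemma 3, the total after Spread is at most $7$ if the hand is empty, and at most $3$ if it is not. In the latter case the next iteration applies R1 or R4 by Theorem 3, and it costs at most $8$. ∎

*Proof of Theorem 1.* An insertion consists of some calls of Carry that leave a pebble in the hand, followed by a final part. The final part is R1, R3, R4, a call of Carry that empties the hand, or Compact with its subsequent iteration. By Lemmas 4–6, an insertion has amortized cost at most $11$ and a deletion at most $0$.

There are no coins initially. Since $9r-4\ge4r$ for $r\ge1$, at the end there are at least $4$ coins for each of the $I-D$ remaining pebbles. Twice the total cost is therefore at most $11I-4(I-D)=7I+4D$. ∎

## 5 Lower bound

The adversary frees half of the tree and inserts pebbles at widely separated levels. It then reclaims the space from the top down. The first reclaiming step forces one move per inserted pebble. After that, storing the pebbles in small groups displaces many other pebbles, while a large group can cheaply be forced to move again.

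Fix a deterministic algorithm and an integer $m\ge5$. Put
$$C=15m,\qquad n=(3C+2)^m+2C+2 .$$
The adversary first inserts *fillers* $Z_0,\dots,Z_{n-1}$, where $Z_j$ has level $j$. It then runs *phases*, each of which starts and ends with exactly these pebbles present. The fillers $Z_0,\dots,Z_C$ are never deleted.

Let the *shelf* $W_j$ be the place of $Z_j$ at the start of a phase, and let $V_j$ be its sibling. The filler $Z_{n-1}$ takes half of the tree, $Z_{n-2}$ takes half of the rest, and so on. Hence $V_j$ contains $W_i$ and $V_i$ for all $i<j$.

The following lemma and definitions apply while the cost of the current phase is at most $C$.

**Lemma 7.** *Every pebble of level greater than $C$ lies inside a shelf. If $h\ge C$ and all fillers $Z_j$ with $j>h$ are present, then each of them is on its own shelf.*

*Proof.* One of $Z_0,\dots,Z_C$ has not moved, so it lies in $V_{C+1}$. A pebble of level above $C$ therefore cannot meet $V_{C+1}$. Nor can it properly contain a shelf $W_j$ with $j>C$, since it would then contain $V_j\supseteq V_{C+1}$. These shelves cover the complement of $V_{C+1}$, which proves the first claim. The second follows by downward induction on $j$, because $Z_j$ fits only into shelves of level at least $j$. ∎

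A level $j>C$ is *touched* once the algorithm has moved $Z_j$ in the current phase. An insertion does not count as a move.

Consider a moment when exactly one filler $Z_k$ is missing. Let $Y$ be a pebble of level above $C$ that is not a filler. The *trail* of $Y$ is the sequence $X_0=Y,X_1,\dots$, where $X_{r+1}$ is the filler whose shelf contains $X_r$. Each filler on the trail is kept off its own shelf by its predecessor. So its level is touched, and it lies in a higher shelf. The trail ends with a pebble in $W_k$.

A pebble *crosses* level $h$ if its own level is below $h$ and it lies in a shelf of level above $h$. If $h$ is untouched and lies strictly between the level of $Y$ and $k$, then exactly one pebble of the trail crosses $h$. Let $c(h)$ be the number of pebbles that lie on some trail and cross $h$.

To *attack* an untouched level $h<k$, the adversary deletes $Z_h$, then deletes all non-fillers of level at least $h$, and then inserts $Z_k$. A phase proceeds as follows.

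1. Delete $Z_{n-1}$, and put $J_0=\{2C+1,\dots,n-2\}$.
2. For $i=1,\dots,m$, insert a pebble $Y_i$ of level $l_i=\min J_{i-1}$. Then let $J_i$ be a longest interval of untouched levels among the levels of $J_{i-1}$ that exceed $l_i+C$.
3. Attack the level $l_{m+1}=\min J_m$.
4. While some untouched level $h$ below the missing filler has $c(h)\ge5$, attack the highest such level.
5. Delete the remaining pebbles $Y_i$, and insert the missing filler.

If the cost of the phase exceeds $C$ after an insertion in step 2 or after an attack, the adversary goes directly to step 5. Every attack costs at least one, so the phase ends.

We have $|J_0|=(3C+2)^m$ and $|J_i|\ge(|J_{i-1}|-2C-1)/(C+1)$. Hence $|J_i|\ge(3C+2)^{m-i}\ge1$, and the phase is well defined. The present pebbles $Y_i$ have distinct levels below the level of a missing filler, so the bandwidth is never exceeded.

**Lemma 8.** *An offline algorithm can serve each phase with $a$ attacks at cost at most $m+2a+1$.*

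*Proof.* Here the shelves are those of the offline algorithm. Let $h_1>\dots>h_a$ be the attacked levels, and let $h_0=n-1$. At the first insertion of the phase, move $Z_{h_r}$ to the start of $W_{h_{r-1}}$, for $r=1,\dots,a$.

Put $Y_i$ at offset $2^{l_i}$ in $W_{h_r}$, where $h_r$ is the smallest of $h_0,\dots,h_a$ that exceeds $l_i$. There are no collisions, since the levels $l_i$ are distinct and $l_i\ge h_{r+1}$ whenever $r<a$.

The deletions of the $r$-th attack empty $W_{h_{r-1}}$, and those of step 5 empty $W_{h_a}$. So every inserted filler goes directly to its shelf. In total there are $a$ moves and at most $m+a+1$ insertions. ∎

Call a phase *cheap* if it costs the online algorithm at most $C$. In a cheap phase, a filler of a touched level is not deleted after it is moved, and by Lemma 7 it ends on its shelf. It therefore has a first move and a different last move. We call these two moves *ordinary*, and all other moves *extra*.

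**Lemma 9.** *A cheap phase with $a$ attacks contains at least $m+5(a-1)$ extra moves.*

*Proof.* We begin with an observation. Let $X_0,\dots,X_r$ be an initial part of a trail at some moment, and suppose that $X_r$ later moves while $X_0$ is still present. Then one of $X_0,\dots,X_r$ makes an extra move after that moment and no later than this move of $X_r$.

For $r=0$, the move itself is extra. For $r>0$, it is not the first move of the filler $X_r$, so it is extra unless it is the last one. In that case $X_r$ returns to its shelf. Then $X_{r-1}$ must have moved out by that time, and induction applies.

Now take the trail of $Y_i$ just after its insertion, up to the pebble that crosses $l_{i+1}$. This pebble lies in a shelf whose level is touched or equals $n-1$. That level is above all of $J_i$, and hence above $l_{m+1}$. By Lemma 7, the pebble moves by the end of the first attack, and that attack deletes none of $Y_1,\dots,Y_m$. The observation gives an extra move of a pebble with level in $[l_i,l_{i+1})$. These intervals are disjoint, so we obtain $m$ distinct extra moves.

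Just before any later attack, at level $h$, at least five pebbles on trails cross $h$. For each of them, choose an initial part of a trail that ends with it. These parts are disjoint, because two trails that meet continue identically and a trail crosses $h$ only once. Their first pebbles have level below $h$ and survive the attack. Their last pebbles move during the attack, by Lemma 7. So the attack contains at least five extra moves. ∎

**Lemma 10.** *If a cheap phase has $a$ attacks and $T$ touched levels, then $m\le4T+a+4$.*

*Proof.* Consider a moment at which the condition of step 4 is tested, with $Z_k$ missing. Among the levels $C+1,\dots,k-1$, a *segment* consists of a maximal run $u,\dots,v$ of untouched levels, together with the touched levels that directly follow it. Some level in $\{C+1,\dots,2C+1\}$ is untouched, so the level of every present $Y_i$ belongs to a segment. Below we count only present pebbles $Y_i$.

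Pebbles on trails lie only in $W_k$ or in shelves of touched levels, and no trail contains a filler of an untouched level. Therefore, for $u\le j<v$, we have $c(j+1)=c(j)+1$ if some $Y_i$ has level $j$, and $c(j+1)=c(j)$ otherwise.

The part of the segment from $v$ onwards has at most $C+1$ levels, so it contains at most one $l_i$. Hence the segment contains the levels of at most $c(v)-c(u)+1$ pebbles $Y_i$. If $c(v)\le4$, this number is at most $5$. If in addition some $Y_i$ has level below $u$, then $c(u)\ge1$ and the number is at most $4$.

Suppose that a level $h$ is attacked next, and that $t$ levels strictly between $h$ and $k$ are touched. Since $c$ does not decrease along a run, $h$ is the top of its run. The rest of its segment, including $h$, contains at most one $l_i$. There are at most $t$ higher segments. Each has $c(v)\le4$ by the choice of $h$, and each has some $Y_i$ below it because $c(h)>0$. So the attack deletes at most $4t+1$ pebbles $Y_i$.

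Suppose instead that step 5 comes next, and that $t$ levels below $k$ are touched. There are at most $t+1$ segments, all with $c(v)\le4$. So at most $4t+5$ pebbles $Y_i$ remain.

The ranges of levels used in these estimates are disjoint. Adding over the $a-1$ attacks of step 4 and over step 5 gives $m\le4T+(a-1)+5$. ∎

*Proof of Theorem 2.* For a phase with $a$ attacks, put $U=m+2a+1$.

In a cheap phase, the online algorithm pays for $m+a+1$ insertions, $2T$ ordinary moves, and the extra moves. By Lemmas 9 and 10, its cost is at least
$$(m+a+1)+\tfrac12(m-a-4)+m+5(a-1)=\tfrac52m+\tfrac{11}2a-6\ \ge\ \tfrac52U-\tfrac{25}2 .$$

Any other phase costs more than $C$. In such a phase, every attack other than the first and the last was chosen in step 4 and was completed before the cost exceeded $C$. By Lemma 7, each of these attacks costs at least $6$: five crossing pebbles move, and one filler is inserted. So the phase costs at least
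$$\max\{C,\,6(a-2)\}\ \ge\ \tfrac16C+5(a-2)=\tfrac52U-\tfrac{25}2 .$$

Since $U\ge m$, the online cost of all phases is at least $\left(\frac52-\frac{25}{2m}\right)\sum U$. By Lemma 8, the optimal cost of the whole sequence is at most $n+\sum U$. Choose $m>25/(2\varepsilon)$ and let the number of phases tend to infinity. ∎

## 6 Conclusion

We have shown that the deterministic competitive ratio of online OVSF code assignment lies between $5/2$ and $11/2$, improving the previous bounds of $2$ and $6$. The exact value remains open.

Our upper bound is amortized, and a single insertion may move many pebbles. The analysis compares the algorithm only with the number of insertions, so charging some of its work to the moves of the offline optimum might give a better ratio. Our lower bound needs very tall trees and adapts to the choices of the algorithm, so it does not cover randomized algorithms against an oblivious adversary.

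## Appendix

We prove the statements of Section 3. First we check that both ways of changing the partition keep it sorted.

Pair cuts the leftmost slot of level above $l$. So it appends two slots to row $l$, and it creates one slot in each of the rows $l+1,\dots,s-1$, which previously had none.

For $j<n$, row $j$ ends at a multiple of $2^{j+1}$, because all slots to its right have level at least $j+1$. So an even number of slots at the end of the row can be joined in pairs. The resulting slots are prepended to row $j+1$.

*Proof of Lemma 1.* We prove statements 1 and 2 by induction, together with the following claim: whenever the hand holds at least two pebbles, row $b$ is unchanged, all levels in the hand are less than $b$, and these levels are distinct except possibly for the two smallest.

Putting a pebble into an empty slot of its row preserves all of this. Now consider Pair$(X,Y)$, where the levels are $x\le l<b$. Since row $b$ is nonempty, $S$ exists and $s\le b$. By isolation, no host has level in $(x,b]$ and no guest has level in $[x,b]$. In particular, $S$ is not a host.

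If $x<l$, the new guest $X$ and its host respect P1, and this host is the lowest one above level $x$. Every older guest either has a host of level at most $x$ or has level above $b$. So P2 holds.

Rows $x$ and $l$ had no empty slot, and hence no blank slot. Each new blank slot is alone in its row, and no guest has its level. So P3 holds.

All other pebbles in the hand had distinct levels above $l$, and those below $s$ have been put. The pebble taken from $S$, if any, has level $s$. Thus all levels now in the hand lie in $[s,b]$, and only the two smallest can coincide. As $s>l$, the hand is empty or $b$-isolated. If $s=b$, the hand holds at most the pebble taken from $S$. This completes the induction.

By the claim, row $b$ can change only through a call of Pair with $s=b$, and this call ends the loop. If it cuts an empty slot, the hand becomes empty. This proves statement 3. ∎

*Proof of Lemma 2.* The number $F_0$ is the free bandwidth of the tree. It is at least $2^l$, because $A$ is in the hand and the total size of all pebbles is at most $2^n$. Since $\kappa_0=0$, the level $0$ satisfies the condition that defines $g$.

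The only possible non-full slot of level at least $l$ is a host of level $l$, and no guest has level at least $l$. So $F_l=d_l2^l=\kappa_l2^l$, and the level $l$ fails the condition. Hence $g$ exists and $g<l$.

For $g<j\le l$, the number $F_j-\kappa_j2^j$ is a multiple of $2^j$ that is smaller than $2^l$. Therefore $F_j\le2^l$, and $\mu_j$ is a non-negative integer.

The identity $F_j=d_j2^j+F_{j+1}$ gives $\mu_j+d_j=(2^l-F_{j+1})/2^j$ for $g<j\le l$. This equals $2\mu_{j+1}$ for $j<l$, and it equals $1$ for $j=l$. Finally, $F_g-\kappa_g2^g\ge2^l$ gives $d_g-\kappa_g\ge2\mu_{g+1}$. ∎

*Proof of Theorem 3.* We show that each iteration preserves validity and leaves at most one pebble in the hand.

**Rules R1, R3 and R4.** R1 creates no guest, host or blank slot. In R3 and R4, no guest and no empty slot has level $l$, so the new guest respects P1 and P3. In R3, P2 holds by the choice of the host. In R4, the new host is higher than all other hosts and is the only one above level $l$. So P1 and P2 hold.

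**Rule R2.** By P2, $H$ is the lowest host above level $l$. Thus $S$ exists, its level $s$ is at most the level of $H$, and $S$ is either $H$ or not a host. Row $l$ has no blank slot, and Pair leaves no guest at the level of a new blank slot. It creates no guest and no host. So the situation after Pair is valid, where a host without guests is regarded as an empty slot.

Suppose that $S\ne H$. Then the hand is empty or holds the pebble taken from $S$, which has level $s>l$. We only need to check the case in which this pebble becomes a guest of $H$, so that $s$ is below the level of $H$. Then $H$ is the lowest host above level $s$. Any other guest of level $s$ would have been in $H$, which has no guests left. Row $s$ contained the full slot $S$, so it has no blank slot. Hence P1–P3 hold.

Suppose that $S=H$. Then the hand holds the guests of $H$ of level below $l$, and these levels are distinct. By P2, every host below $H$ has level at most the smallest of them. Every host above $H$ holds only guests of level at least $s>l$. Row $l$ is nonempty. So if the hand is nonempty, Lemma 1 applies with $b=l$. In particular, if a pebble remains after Spread, no guest has its level.

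**Rule R5.** Every guest of level at least $g$ is taken into the hand. Let $e_j\in\{0,1\}$ be the number of former guests of level $j$. When the loop reaches row $j$, that row has $\mu_j+d_j+e_j$ empty slots. By Lemma 2, this is at least $2\mu_{j+1}+e_j$. So $R$ exists. If $p$ slots of $R$ are full, then at least $p+e_j$ empty slots lie outside $R$, as required.

After the loop, row $l$ has $\mu_l+d_l=1$ empty slot, which receives $A$. By Lemma 2, no empty slot then remains in rows $g+1,\dots,l$, and at least $\kappa_g$ empty slots remain in row $g$. Only rows $g+1,\dots,l$ can have received new slots, so P3 holds. The remaining hosts have level below $g$ and have kept their guests, so P1 and P2 hold.

Suppose that the hand is nonempty at this point. By P2, it consists of guests of level below $g$, all taken from the lowest host of level at least $g$. Their levels are distinct, and every remaining host has level at most the smallest of them. Moreover $\kappa_g=1$, so row $g$ has an empty slot. Hence Lemma 1 applies with $b=g$.

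If a pebble remains after Spread, its level is at most $g$, and no guest has its level. All hosts have level below $g$, so by isolation none is higher than this pebble. Row $g$ still has an empty slot by Lemma 1(3). The next iteration therefore applies R1 or R4.

**Termination.** R1, R3 and R4 end the loop, and R5 is followed by at most one more iteration. A call of Carry with $S=H$ is not followed by another call of Carry. Any other call of Carry either empties the hand or increases the level in it. Since levels are at most $n$, the loop terminates. ∎
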